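\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\ZZ{{\bf Z}}
\def\RR{{\bf R}}
\def\CC{{\bf C}}
\def\FF{{\bf F}}
\def\cO{{\cal O}}
\def\cK{{\cal K}}
\def\cW{{\cal W}}
\def\cX{{\cal X}}
\def\dlog{\,{\rm dlog}\,}
\def\gr{{\rm gr}\,}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{dfn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{coro}[prop]{Corollary}

\title{Ordinarity of Toric Calabi-Yau Mirror Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the generic members of a smooth Batyrev-Borisov mirror pair
are smooth and ordinary in every characteristic. This establishes Wan's
slope mirror conjecture for all such pairs, in every dimension and
codimension, with no exceptional primes.
\end{abstract}

\section{Introduction}

Mirror Symmetry exchanges the Hodge numbers of two Calabi-Yau families, but
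its effect on their zeta functions over finite fields is less clear.
Wan \cite{wan.mirror} proposed to compare the {\em slope zeta functions}
$S(X,u,T)$, which retain only the $p$-adic valuations of the zeros and
poles. His slope mirror conjecture says that generic members $X$ and $Y$ of
two mirror families of smooth projective $d$-folds satisfy
$$S(X,u,T)=S(Y,u,T)^{(-1)^d}$$
in every characteristic $p$. He proved it for toric hypersurfaces with
$d\leq 3$. We prove it for all smooth mirror pairs of toric complete
intersections, for all $d$ and $p$. It follows from a stronger statement,
Theorem \ref{main}, which says that $X$ and $Y$ are ordinary. We do not
treat mirror pairs that come from other constructions.

Section 2 gives a criterion for the generic fiber of a degeneration to be
ordinary. Section 3 applies it to systems of Laurent polynomials that admit
a unimodular lifting function. Section 4 shows that smoothness of the mirror
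provides exactly the lifting functions that are needed, and proves the
theorem. The last section deduces the conjecture and discusses an example.

The closest earlier results are Illusie's theorem that a generic complete
intersection in projective space is ordinary \cite{illusie}, and Wan's
decomposition theorems for Newton polygons of toric exponential sums
\cite{wan.newton}. The latter give ordinarity of a hypersurface together
with all of its toric strata. This is too much to ask for when $d\geq 4$.
A stratum of a generic $X$ can be non-ordinary for half of the primes, and
it can be singular for small $p$, see Remark \ref{example}. Our proof uses
only some of the strata, and these are controlled by the mirror.

The use of a degeneration to prove ordinarity goes back to Hyodo and
Illusie, see \cite{illusie}. The degeneration of Section 3 is Mumford's, and
that of Section 4 is of the kind studied by Gross \cite{gross}. The complex
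$\cW$ of Section 2 and its analysis along strata are modeled on the work of
Gross and Siebert \cite{gross.siebert} and of Felten, Filip and Ruddat
\cite{ffr}. We work on Cox covers, which lets us handle singular ambient
spaces for all $p$.

\section{Ordinary Pairs and Their Degenerations}

Let $k$ be a field of characteristic $p>0$ and let $G$ be a split torus.
By a {\em $G$-variety} we mean a $k$-scheme $V$ of finite type with an action
of $G$ that has a good quotient $q:V\to\bar V$, proper over $k$. Closed
invariant subschemes of $V$ are again $G$-varieties.

We will consider equivariant complexes $\cK$ of differential forms on $V$
and their subquotients. The sheaves $B^i\cK=d\cK^{i-1}$ are coherent on the
Frobenius twist of $V$. The direct image of any such sheaf ${\cal F}$ is
graded by the characters of $G$, and we put
$$H^j_G({\cal F})=H^j(\bar V,(q_*{\cal F})_0).$$
Since $q$ is affine, the functor ${\cal F}\mapsto(q_*{\cal F})_0$ is exact.
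We call $\cK$ {\em ordinary} if $H^j_G(B^i\cK)=0$ for all $i$ and $j$. This
property is not affected by extensions of $k$, so we assume that $k$ is
algebraically closed.

\begin{dfn}
{\rm
Let $V$ be a smooth $G$-variety and let $E$ be an invariant simple normal
crossing divisor. The pair $(V,E)$ is {\em ordinary} if the complex
$$\Omega_c(V,E)=\Omega^\bullet_V(\log E)(-E)$$
is ordinary. We call $V$ ordinary if $(V,\emptyset)$ is.
}
\end{dfn}

For trivial $G$ and empty $E$ this is the definition of Bloch and Kato
\cite{bloch.kato}. We use two standard facts about it, see
\cite[\S1]{illusie}. Products of projective spaces are ordinary. In a smooth
proper family, the points with ordinary fiber form an open set.

A finite filtration of $\cK$ by subcomplexes will be called {\em strict} if
$\gr B^i\cK=B^i\gr\cK$ for all $i$. This can be checked \'etale locally.
It holds if the filtered complex is the direct sum of a complex with zero
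differential and a complex whose associated graded complex is acyclic.
Indeed, in the second summand boundaries and cycles coincide at every step of
the filtration, and taking cycles is exact on acyclic complexes. Our local
complexes will be direct sums over monomials $z^\beta$, on which $d$ is the
wedge product with $\sum\beta_v\dlog z_v$. The first summand then comes from
the $\beta$ divisible by $p$, and the second one from all other $\beta$.

\begin{prop}
{\rm
(a) Let $E+H$ be an invariant simple normal crossing divisor with $H$ smooth.
If two of the pairs $(V,E+H)$, $(V,E)$ and $(H,E\cap H)$ are ordinary, then
so is the third.

(b) If $V$ is ordinary and $q$ is a $G$-torsor, then $\bar V$ is ordinary in
the sense of Bloch and Kato.
}
\label{basic}
\end{prop}

\noindent
{\em Proof.} (a) The exact sequence
$$0\to\Omega_c(V,E+H)\to\Omega_c(V,E)\to\Omega_c(H,E\cap H)\to 0$$
is strict by the above criterion, applied in local coordinates. So it
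remains exact after taking $B^i$.

(b) The complex $(q_*\Omega^\bullet_V)_0$ is filtered by the number of
factors that come from $\bar V$. Wherever the torsor is trivial, it is the
tensor product of $\Omega^\bullet_{\bar V}$ with the invariant forms on $G$,
which are closed. So its sheaf $B^i$ contains $B^i\Omega_{\bar V}$, and the
quotient is an extension of copies of $B^a\Omega_{\bar V}$ with $a<i$.
Now use induction on $i$. \hfill$\Box$

\begin{coro}
{\rm
Let $F+E_1+\dots+E_l$ be an invariant simple normal crossing divisor with
smooth $E_a$. Put $E_T=\cap_{a\in T}E_a$, so that $E_\emptyset=V$.

(a) If all pairs $(E_T,F\cap E_T)$ are ordinary, then so is
$(V,F+\sum_a E_a)$.

(b) If all pairs $(E_T,(F+\sum_{a\notin T}E_a)\cap E_T)$ are ordinary, then
so is $(V,F)$.
}
\label{strata}
\end{coro}

\noindent
{\em Proof.} Use Proposition \ref{basic}(a) and induction on $l$.
\hfill$\Box$
\smallskip

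We now describe the degenerations. Put $R=k[t]_{(t)}$ and $K=k(t)$. Let $V$
be a $k$-scheme of finite type with an action of $G$. Let $z_v$ be
semi-invariant functions on $V$, indexed by $I=I_1\sqcup\dots\sqcup I_r$.
For $S\subset I$ we write
$$z_S=\prod_{v\in S}z_v,\qquad S_j=S\cap I_j,\qquad
J(S)=\{j:~|S_j|\geq 2\}.$$
Let $D_S$ be given by $z_v=0$ for all $v\in S$, and let
$\partial_S\subset D_S$ be given by $z_{I\setminus S}=0$. We call $S$
{\em transversal} if all $S_j$ are nonempty. Let $f_j$ be a semi-invariant
function of the same weight as $z_{I_j}$. Consider
$$\cX=\{z_{I_j}=tf_j,~j=1,...,r\}\subset V\times{\rm Spec}\,R.$$
Its special fiber $X_0$ is the union of $D_S$ over all transversal $S$.

\begin{prop}
{\rm
Assume that $\cX$ has a good quotient which is proper over $R$, and that the
following conditions hold.

(1) Let $x\in X_0$ and $S=\{v:z_v(x)=0\}$. Then $V$ is smooth of dimension
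$e$ at $x$. The functions $z_v$, $v\in S$, together with those $f_j$,
$j\in J(S)$, that vanish at $x$, have independent differentials at $x$.

(2) For every transversal $S$ and every $J\subset J(S)$, the pair
$(D_S,\partial_S+\sum_{j\in J}\{f_j=0\})$ is ordinary.

\noindent
Then the generic fiber $X_K$ is smooth of pure dimension $e-r$ and ordinary.
}
\label{degeneration}
\end{prop}

Notice that nothing is assumed about the restriction of $f_j$ to the open
part of $D_S$ when $|S_j|=1$.
\smallskip

\noindent
{\em Proof. Step 1. Local models.} Fix a closed point $x\in X_0$ and put
$S'=\{v:z_v(x)=0\}$. The function $u_j=z_{I_j\setminus S'}$ is a unit at $x$.
There are three possibilities for the $j$-th equation.

\noindent$\bullet$ {\em Type A.} $|S'_j|\geq 2$ and $f_j(x)=0$. With
$y_j=f_j/u_j$, the equation is $z_{S'_j}=ty_j$.

\noindent$\bullet$ {\em Type B.} $|S'_j|\geq 2$ and $f_j(x)\neq 0$. After one
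$z_v$ is multiplied by a unit, the equation is $z_{S'_j}=t$.

\noindent$\bullet$ {\em Type C.} $S'_j=\{v\}$. We use $z_v-tf_j/u_j$ as a
coordinate in place of $z_v$. The equation sets it equal to zero.

By (1), near $x$ the scheme $\cX$ is \'etale over a product over $R$ of
hypersurfaces of types A and B and affine lines. So $X_K$ is smooth of
dimension $e-r$ near $X_0$. The quotient of $\cX$ is proper, so every nonempty
closed invariant subset of $\cX$ meets $X_0$. We apply this to the closure of
the non-smooth locus of $X_K$ and to the closures of its components, which
proves the first claim.

{\em Step 2. An integral de Rham complex.} Let $\cW$ be the
$\cO_\cX$-subalgebra of the direct image of $\Omega^\bullet_{X_K/K}$ generated
by $d\cO_\cX$ and by the forms
$$t^{-1}z_{I_j\setminus T}\bigwedge_{v\in T}dz_v
=f_j\bigwedge_{v\in T}\dlog z_v,\qquad T\subset I_j.$$
It is coherent and equivariant. For an equation of type C these forms already
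lie in the algebra generated by $d\cO_\cX$, because
$t^{-1}u_jdz_v=df_j-f_j\dlog u_j$. Therefore, near $x$ the sheaf $\cW$ is the
pullback of the tensor product of the de Rham complexes of the affine lines
and the following complexes. In them, $\alpha$ runs over the vectors in
$\ZZ_{\geq 0}^{S'_j}$ with $\min_v\alpha_v=0$.

For type A, the monomials $z^\alpha y_j^n$ form an $R$-basis of the ring. On
the generic fiber they are equal to $t^{-n}z^\beta$ with
$\beta_v=\alpha_v+n$. The complex is
$$\bigoplus_{\alpha,\,n\geq 0}R\,z^\alpha y_j^n\otimes
\Lambda^\bullet\langle\dlog z_v:~\alpha_v+n>0\rangle.$$
For type B, the complex is
$$\bigoplus_{\alpha}R\,z^\alpha\otimes\Lambda^\bullet
\Bigl(\langle\dlog z_v:~v\in S'_j\rangle\Big/\sum_v\dlog z_v\Bigr).$$

In particular, $\cW$ is closed under $d$, and each model complex is obtained
from a complex of $\FF_p$-vector spaces by tensoring with $R$. Hence, with
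$\cW_0=\cW/t\cW$, we have exact sequences
$$0\to B^i\cW\stackrel{t}{\to}B^i\cW\to B^i\cW_0\to 0.$$
The sheaf $(q_*B^i\cW)_0$ is coherent on the Frobenius twist of the quotient
of $\cX$, so $H^j_G(B^i\cW)$ is a finite $R$-module. If $\cW_0$ is ordinary,
then these modules vanish by Nakayama's lemma, and $X_K$ is ordinary. So it
remains to show that $\cW_0$ is ordinary.

{\em Step 3. Filtration by strata.} For a transversal $S$, let ${\cal L}_S$ be
the sum of the fibers of $\cW$ at the generic points of $D_S$, viewed as a
sheaf on $X_0$. No equation has type A at these points, so ${\cal L}_S$ is a
complex. List the transversal sets $S^1,S^2,...$ in order of decreasing size.
We filter $\cW_0$ by the kernels of the maps
$$\cW_0\to{\cal L}_{S^1}\oplus\dots\oplus{\cal L}_{S^a}.$$
The graded piece that corresponds to $S$ is a subcomplex
${\cal G}_S\subset{\cal L}_S$.

In the model at $x$, let $S(\alpha)\subset S'$ be the set of $v$ with
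$\alpha_v=0$, where the indices of type C are included. This set is
transversal. For $S\subset S'$, the map to ${\cal L}_S$ kills the summands
with $S\not\subset S(\alpha)$, and it is injective on the sum of the others.
So the last kernel is zero, and ${\cal G}_S$ is the sum of the summands with
$S(\alpha)=S$.

{\em Step 4. Filtration by normal forms.} The space ${\cal L}^1_S$ contains the
rational one-forms on $D_S$. The quotient is obtained by extension of scalars
from $\oplus_jN_j$, where
$$N_j=\langle\dlog z_v:~v\in S_j\rangle\Big/\sum_{v\in S_j}\dlog z_v.$$
Notice that $N_j=0$ for $j\notin J(S)$. We filter ${\cal L}_S$ by the number
of factors that come from $D_S$, and we give ${\cal G}_S$ the induced
filtration. We claim that, up to shifts of the summands,
\begin{equation}
\gr{\cal G}_S=\bigoplus_{b_1,...,b_r}
\Omega_c\Bigl(D_S,~\partial_S+\sum_{b_j>0}\{f_j=0\}\Bigr)
\otimes\Lambda^{b_1}N_1\otimes\dots\otimes\Lambda^{b_r}N_r.
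\label{graded}
\end{equation}
Both sides are subsheaves of $\gr{\cal L}_S$, so it is enough to compare them
in the model, one factor at a time. The condition $S(\alpha)=S$ says that
$z^\alpha$ is a monomial on $D_S$ in the ideal of $\partial_S$. For type B all
logarithmic forms occur with this monomial, which agrees with (\ref{graded}).
For type A, the function $y_j$ is a coordinate on $D_S$, and
$\dlog y_j=\sum_{v\in S'_j}\dlog z_v$. If $n=0$, only the forms $\dlog z_v$
with $v\notin S$ occur. If $n>0$, then $\dlog y_j$ and the forms from $N_j$
occur as well. For $b_j=0$ we thus get the forms that are regular in $y_j$.
For $b_j>0$ we get $y_j$ times the forms with a logarithmic pole along
$y_j=0$. This proves (\ref{graded}).

Together, Steps 3 and 4 define a filtration of $\cW_0$ that respects the
monomial summands of the model. If all exponents of a monomial are divisible
by $p$, then $d$ vanishes on its summand. Otherwise the monomial is not a
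$p$-th power on $D_{S(\alpha)}$, so its contribution to (\ref{graded}) is
acyclic. Therefore the filtration is strict. Its graded pieces are ordinary
by (2), and so is $\cW_0$. \hfill$\Box$

\section{Unimodular Systems of Equations}

Let $M$ and $N$ be dual lattices, and let $\Sigma$ be a simplicial fan in
$N\otimes\RR$ with toric variety $P_\Sigma$. Choose a finite family $A$ of
vectors that generates $N$ and contains one marked nonzero vector on each ray.
We identify the cones of $\Sigma$ with sets of marked vectors. Let
$U\subset k^A$ consist of the points whose set of zero coordinates is a cone.
The lattice $M$ is saturated in $\ZZ^A$, so $\ZZ^A/M$ is the character lattice
of a torus $G$. By \cite{cox}, $P_\Sigma$ is a good quotient of $U$ by $G$. We
call $U$ a {\em Cox cover}, and we denote the union of its coordinate
hyperplanes by $\partial$.

For a cone $S$, the stratum $D_S\subset U$ is a Cox cover of the corresponding
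orbit closure, with lattice $M\cap S^\perp$ and family $A\setminus S$. Here
$G$ acts through an isogeny, which does not affect the parts of weight zero.

Let $f=(f_1,...,f_l)$ be a system of Laurent polynomials with supports
$Q_j\subset M$. It is {\em nondegenerate} if for every $y\in N\otimes\RR$ the
$y$-initial forms of the $f_j$ have independent differentials at their common
zeros in the torus. A complete simplicial fan is {\em compatible} with $f$ if
the functions $\min_{m\in Q_j}\langle m,\cdot\rangle$ are linear on its cones.
The homogenized polynomials then define closed subschemes $Z\subset U$ and
$\bar Z\subset P_\Sigma$. On each orbit they restrict to initial forms, up to
monomial factors. So $f$ is nondegenerate if and only if all $Z\cap D_S$ are
smooth of codimension $l$ in $D_S$, or empty.

\begin{prop}
{\rm
For a nondegenerate system $f$, ordinarity of the pair $(Z,\partial)$ does not
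depend on the choice of the compatible fan or of the Cox cover.
}
\label{independent}
\end{prop}

\noindent
{\em Proof.} Let $\Omega^1$ be the quotient of $\cO_{\bar Z}\otimes M$ by the
differentials of the local equations of $\bar Z$. It is locally free. Let
${\cal I}\subset\cO_{\bar Z}$ be the ideal of the toric boundary, and put
$\Omega_c(\bar Z)={\cal I}\otimes\Lambda^\bullet\Omega^1$. The weight zero
part of the ideal of $\partial$ is ${\cal I}$. So a splitting
$\ZZ^A=M\oplus M'$ gives an isomorphism of complexes
$$(q_*\Omega_c(Z,\partial))_0\cong\Omega_c(\bar Z)\otimes\Lambda^\bullet M',$$
where $d$ is zero on the second factor. Thus $(Z,\partial)$ is ordinary if and
only if all sheaves $B^i\Omega_c(\bar Z)$ have no cohomology.

Any two compatible fans have a common smooth refinement. So it is enough to
show that for a smooth refinement $\pi:\bar Z'\to\bar Z$ we have
$$R\pi_*B^i\Omega_c(\bar Z')=B^i\Omega_c(\bar Z).$$
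By nondegeneracy, near a point of the orbit of $S$ the scheme $\bar Z$ is
smooth over the affine toric variety transverse to this orbit. So \'etale
locally $\pi$ is a toric resolution of an affine toric variety, with some
character lattice $L$. On every invariant open set of a toric variety, $B^i$
is the sum over $m\in L$ of the degree $m$ part of ${\cal I}$ tensored with
$m\wedge\Lambda^{i-1}(L\otimes k)$. So the claim follows, degree by degree,
from the equality $R\pi_*{\cal I}'={\cal I}$. These ideals are the canonical
sheaves, and the equality holds for toric resolutions over any field
\cite[Ch.~I, \S3]{kkms}. \hfill$\Box$
\smallskip

We call a system {\em ordinary} if it is nondegenerate and $(Z,\partial)$ is
ordinary. We call nonempty finite sets $\sigma_1,...,\sigma_l\subset M$
{\em elementary} if, for a choice of $m_j\in\sigma_j$, the differences $m-m_j$
with $m\in\sigma_j\setminus\{m_j\}$, $j=1,...,l$, form a part of a basis
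of $M$.

\begin{coro}
{\rm
A system with elementary supports is ordinary. This includes the empty system.
}
\label{elementary}
\end{coro}

\noindent
{\em Proof.} In suitable coordinates, the system consists of affine linear
equations in disjoint sets of variables. It is nondegenerate, and we may take
$P_\Sigma$ to be a product of projective spaces. All nonempty closed strata of
$\bar Z$ are then products of projective spaces. By Corollary \ref{strata}(a)
for the trivial group, the sheaves $B^i\Omega_c(\bar Z)$ have no cohomology.
\hfill$\Box$

\begin{prop}
{\rm
Let $Q_1,...,Q_l\subset M$ be nonempty finite sets with functions
$\psi_j:Q_j\to\ZZ$. Assume that for every $y\in N\otimes\RR$ the subsets
$\sigma_j(y)\subset Q_j$ on which $\psi_j(m)+\langle m,y\rangle$ is minimal
are elementary. Then for all $c_{j,m}\in k^*$ the system
$$f_j=\sum_{m\in Q_j}c_{j,m}\,t^{\psi_j(m)}x^m,\qquad j=1,...,l,$$
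is ordinary over $k(t)$.
}
\label{unimodular}
\end{prop}

\noindent
{\em Proof.} Fix a compatible fan $\Sigma$. Subdivide the fan
$\Sigma\times\RR_{\geq 0}$ by the domains of linearity of the functions
$$(y,h)\mapsto\min_{m\in Q_j}(\langle m,y\rangle+h\psi_j(m)),$$
and then make it simplicial without adding rays. This does not change the fan
$\Sigma$ at $h=0$. We call the rays with $h>0$ {\em vertical}. Multiplying all
$\psi_j$ by a positive integer amounts to a field extension, and it dilates
the slice $h=1$. So we may assume that all vertical rays have generators with
$h=1$.

Take a Cox cover $U'$ of the new fan, whose family consists of these
generators and a family for $\Sigma$. The toric variety is proper over the
$t$-line, and $t$ is the product of the vertical coordinates. We eliminate the
coordinate of the ray $(0,1)$ and see that the generic fiber of $U'$ is a Cox
cover of $P_\Sigma$ over $k(t)$.

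Let $V\subset U'$ be defined by the homogenizations of the $f_j$, viewed as
Laurent polynomials in $x$ and $t$. If a cone $S$ has a vertical ray, then its
star is complete, and the restricted system has supports $\sigma_j(y)$, where
$(y,1)$ is in the relative interior of $S$. By Corollary \ref{elementary},
along $t=0$ the scheme $V$ is smooth and transverse to all strata, and all
such pairs $(V\cap D_S,\partial)$ are ordinary.

Now fix a cone $\tau\in\Sigma$. We apply Proposition \ref{degeneration} to
$V\cap D_\tau$, with the single equation $z_I=t\cdot 1$, where $I$ is the set
of vertical rays. We have just checked condition (1). Condition (2) follows
from Corollary \ref{strata}(b), which removes the non-vertical divisors from
the boundary. So the generic fiber of $V\cap D_\tau$ is smooth of the expected
dimension and ordinary. This holds for all $\tau$, so the system is
nondegenerate, and it is ordinary by Corollary \ref{strata}(a). \hfill$\Box$

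\section{Nef Partitions}

We recall the construction of Batyrev \cite{batyrev} and Borisov
\cite{borisov}. Let $M$ and $N$ have rank $d+r$ with $d\geq 1$. Dual nef
partitions are lattice polytopes $\Delta_1,...,\Delta_r\subset M\otimes\RR$ and
$\nabla_1,...,\nabla_r\subset N\otimes\RR$ of positive dimension, such that
$$\Delta_j=\{m:\langle m,\nabla_i\rangle\geq-\delta_{ij}~{\rm for~all}~i\},
\qquad
\nabla_j=\{v:\langle\Delta_i,v\rangle\geq-\delta_{ij}~{\rm for~all}~i\}.$$
The sums $\Delta=\sum\Delta_j$ and $\nabla=\sum\nabla_j$ are reflexive, with
polar polytopes $\Delta^*={\rm conv}(\cup\nabla_j)$ and
$\nabla^*={\rm conv}(\cup\Delta_j)$.

Fix a projective simplicial fan $\Sigma$ that refines the face fan of
$\Delta^*$ and whose primitive ray generators lie on the boundary of
$\Delta^*$. Denote the set of these generators by $I$. The functions
$\varphi_j=-\min_{m\in\Delta_j}\langle m,\cdot\rangle$ are nonnegative,
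integral and linear on the faces of $\Delta^*$, and their sum is $1$ on these
faces. So $I$ is the disjoint union of the sets $I_j=I\cap\nabla_j$, and
$\varphi_j=\delta_{ij}$ on $I_i$. In the same way we fix a fan $\Sigma^\vee$
for $\nabla^*$, with generators $I^\vee=\sqcup I_j^\vee$, where
$I_j^\vee=I^\vee\cap\Delta_j$. The nonzero vertices of $\Delta_j$ are vertices
of $\nabla^*$ \cite{borisov}, so they lie in $I_j^\vee$.

Laurent polynomials supported in $\Delta_1,...,\Delta_r$ define a family of
complete intersections $X\subset P_\Sigma$ over $\ZZ$. The mirror family
$Y\subset P_{\Sigma^\vee}$ is defined by $\nabla_1,...,\nabla_r$. For a cone
$S\in\Sigma$, the restriction of the $j$-th equation to the orbit of $S$ is
supported on the nonempty face
$$\Delta_j^S=\{m\in\Delta_j:~\langle m,v\rangle=-\delta_{ij}
~{\rm for~all}~i~{\rm and~all}~v\in S_i\}.$$
We call $S$ {\em visible} if $\dim\sum_{j\in J}\Delta_j^S\geq|J|$ for all
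$J\subset\{1,...,r\}$. Visible cones of $\Sigma^\vee$ are defined likewise.

In every characteristic, a generic $X$ misses the orbits of the cones that are
not visible, since on such an orbit some $|J|$ equations involve fewer than
$|J|$ variables. Over $\CC$, a generic $X$ meets every visible orbit, and it
does so transversally \cite{bernstein,khovanskii}. So a generic complex $X$ is
smooth if and only if all visible cones of $\Sigma$ are unimodular.

\begin{dfn}
{\rm
The mirror pair is {\em smooth} if generic complex $X$ and $Y$ are smooth.
Equivalently, all visible cones of $\Sigma$ and $\Sigma^\vee$ are unimodular.
}
\end{dfn}

The ambient toric varieties of a smooth pair may be singular. Choose a
strictly convex function $\psi$ which is linear on the cones of $\Sigma^\vee$
and integral on $I^\vee$. The next proposition is the only place where the
mirror is used.

\begin{prop}
{\rm
Assume that the pair is smooth. Let $S\in\Sigma$ be transversal and let
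$J\subset J(S)$. Put $Q_j=I_j^\vee\cap\Delta_j^S$. Then for every
$y\in N\otimes\RR$ the subsets $\sigma_j\subset Q_j$, $j\in J$, on which
$\psi(m)+\langle m,y\rangle$ is minimal are elementary.
}
\label{mirror}
\end{prop}

\noindent
{\em Proof.} We may assume $J\neq\emptyset$. Since $S_j\neq\emptyset$, the face
$\Delta_j^S$ does not contain $0$, so it is the convex hull of $Q_j$. Let
$\bar v_j$ be the barycenter of $S_j$, and put
$$w=\sum_{j\in J}\bar v_j+{1\over 2}\sum_{j\notin J}\bar v_j.$$
For $m\in I_j^\vee$ we have $\langle m,w\rangle\geq-1$, with equality exactly
when $j\in J$ and $m\in Q_j$. So $w$ defines a face $\Phi$ of $\nabla^*$ with
$I^\vee\cap\Phi=\sqcup_{j\in J}Q_j$.

We have $\langle m,\bar v_i\rangle=-\delta_{ij}$ on $Q_j$. Therefore, adding a
combination of the $\bar v_i$ to $y$ does not change the $\sigma_j$, and it
lets us make all the minima equal to zero. The convex function $\psi+y$ is
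then nonnegative on the cone over $\Phi$. Its zero set in this cone is convex,
and $\psi$ is linear on it. By strict convexity,
$\sigma=\sqcup_{j\in J}\sigma_j$ is a cone of $\Sigma^\vee$.

We claim that $\sigma$ is visible. The face $\nabla_j^\sigma$ contains $S_j$
for every $j$, by the definition of the sets $Q_i$. For $j\notin J$ it also
contains $0$, because $\sigma$ does not meet $I_j^\vee$. So for $j\in J$ it
contains a segment $[v_j,v_j']$ with distinct $v_j,v_j'\in S_j$, and for
$j\notin J$ it contains a segment $[0,v_j]$ with $v_j\in S_j$. These $r$
segments have independent directions, since the elements of $S$ are linearly
independent. This proves the claim.

Hence $\sigma$ is a part of a basis of $M$, and the sets $\sigma_j$ are
elementary. \hfill$\Box$

\begin{theo}
{\rm
For every smooth mirror pair and every prime $p$, there is a nonempty Zariski
open subset of the space of coefficients over $\FF_p$ on which $X$ is smooth
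of dimension $d$ and ordinary. The same holds for $Y$.
}
\label{main}
\end{theo}

\noindent
{\em Proof.} By symmetry, it is enough to consider $X$. The condition that $X$
lies in the smooth locus of $P_\Sigma$ and is smooth of dimension $d$ is open
in the coefficients. Where it holds, ordinarity is open too. So we only need
to find one such ordinary member over some field of characteristic $p$.

Let $c_m$, $m\in I^\vee$, and $s$ be independent variables, and let $k$ be the
algebraic closure of $\FF_p(c_m,s)$. Let $U$ be a Cox cover of $P_\Sigma$ with
marked vectors $I$. In the $j$-th equation we homogenize $x^m$ to
$z_{I_j}\prod_{v\in A}z_v^{\langle m,v\rangle}$, so that the constant term
becomes $z_{I_j}$. Let $f_j$ be the homogenization of
$$\sum_{m\in I_j^\vee}c_m\,s^{\psi(m)}x^m,$$
and consider the family $\cX=\{z_{I_j}=tf_j\}\subset U\times{\rm Spec}\,R$.

Let $S$ be a transversal cone and let $J\subset J(S)$. The restrictions of the
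$f_j$, $j\in J$, to $D_S$ are, up to units, the homogenizations of a system
with supports $Q_j$. After translations these supports lie in the saturated
sublattice $M\cap S^\perp$. By Propositions \ref{mirror} and
\ref{unimodular}, with $s$ in place of $t$, this system is ordinary.

Nondegeneracy of these systems is condition (1) of Proposition
\ref{degeneration}. Their ordinarity gives condition (2) by Corollary
\ref{strata}(a), applied to $F=\partial_S$ and the divisors $\{f_j=0\}$.
Therefore the generic fiber $X_K\subset U_K$ is a smooth ordinary $G$-variety
of codimension $r$.

It is the preimage of a member $X\subset P_\Sigma$ of our family over $K$. The
coefficients $tc_ms^{\psi(m)}$ are algebraically independent, and
$I_j^\vee\cup\{0\}$ contains all vertices of $\Delta_j$. So $X$ meets only
visible orbits. Their cones are unimodular, so $X$ lies in the smooth locus of
$P_\Sigma$, and $X_K\to X$ is a $G$-torsor. Hence $X$ is smooth of dimension
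$d$, and it is ordinary by Proposition \ref{basic}(b). \hfill$\Box$

\section{Slope Zeta Functions and Concluding Remarks}

\begin{dfn}
{\rm \cite{wan.mirror}
Let $X$ be a variety over $\FF_q$ with zeta function
$\prod_a(1-\alpha_aT)^{\pm 1}$. Let $s_a$ be the $p$-adic valuation of
$\alpha_a$, normalized so that $q$ has valuation $1$. The {\em slope zeta
function} of $X$ is
$$S(X,u,T)=\prod_a(1-u^{s_a}T)^{\pm 1}.$$
}
\end{dfn}

We need two known results. First, if $X$ is smooth, proper and ordinary, then
all slopes of Frobenius on its crystalline cohomology are integers. Moreover,
the multiplicities $m^{i,j}$ of the slope $i$ in degree $i+j$ satisfy
$$\sum_j(-1)^jm^{i,j}=\chi(X,\Omega^i_X),$$
see \cite[\S7]{bloch.kato} and \cite{crew}. Second, the complex members of a
smooth mirror pair satisfy $h^{i,j}(X_\CC)=h^{d-i,j}(Y_\CC)$. This is the
theorem of Batyrev and Borisov \cite{bat.bor}, as the string-theoretic Hodge
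numbers are the Hodge numbers of a crepant resolution when one exists.

\begin{coro}
{\rm
({\em Slope Mirror Symmetry}\/) Consider a smooth mirror pair of dimension $d$
and a prime $p$. Let $X$ and $Y$ be members over finite fields of
characteristic $p$ whose coefficients lie in the open sets constructed in
Theorem \ref{main}. Then
$$S(X,u,T)=\prod_{i=0}^d(1-u^iT)^{(-1)^{i+1}\chi(X_\CC,\Omega^i)}
=S(Y,u,T)^{(-1)^d}.$$
}
\label{slope}
\end{coro}

\noindent
{\em Proof.} The members that lie in the smooth locus of $P_\Sigma$ and are
smooth of dimension $d$ form a smooth proper family over an open subscheme of
an affine space over $\ZZ$. This base is connected, so
$\chi(X,\Omega^i)=\chi(X_\CC,\Omega^i)$. The first equality now follows from
ordinarity of $X$, and the same formula holds for $Y$. Finally, mirror duality
and Serre duality give
$$\chi(X_\CC,\Omega^i)=\chi(Y_\CC,\Omega^{d-i})=(-1)^d\chi(Y_\CC,\Omega^i).$$
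This proves the second equality. \hfill$\Box$

\begin{rem}
{\rm
Visible cones have dimension at most $d$. If the fans use all boundary lattice
points, then their cones of dimension at most three are unimodular. So for
$d\leq 3$ every nef partition gives a smooth pair. Thus the generic members of
all these families of Calabi-Yau complete intersection threefolds are ordinary
in every characteristic.
}
\end{rem}

\begin{rem}
{\rm
Here is a smooth pair of fourfold hypersurfaces for which the toric strata of
$X$ behave badly. Let $M$ be generated by vectors $e_0,...,e_5$ with
$\sum e_i=0$ and by $(2e_0+e_5)/3$. Put $\Delta={\rm conv}(e_0,...,e_5)$. Its
polar $\nabla$ is a translate of the simplex $\{b_i\geq 0,~\sum b_i=6\}$ in the
lattice of integer vectors with $b_0\equiv b_5~({\rm mod}~3)$.

Subdivide the edge $[e_0,e_5]$ at its two interior lattice points. The only
singular cones that remain have dimension five, so $Y$ is smooth. The simplex
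$\nabla$ is obtained from a lattice triangle in the $(b_0,b_5)$-plane by
adding three coordinates, each bounded by two integral affine functions of the
previous ones. Such a polytope has a regular unimodular triangulation, by the
chimney construction of \cite{hpps}. Its restriction to the boundary gives a
fan for which $X$ is smooth.

The stratum of $X$ that corresponds to the facet ${\rm conv}(e_1,...,e_5)$ is
a cyclic triple cover of the complement of five planes in projective space,
with weights $(1,1,1,1,2)$. For $p\equiv 2~({\rm mod}~3)$, the corresponding
Jacobi sums have slope $3/2$, so the stratum is never ordinary. For $p=3$ it
is singular at the point where the five terms of its equation are proportional
to $(1,1,1,1,2)$. Nevertheless, a generic $X$ is smooth and ordinary for all
$p$. This stratum has $|S|=1$, so it does not enter the conditions of
Proposition \ref{degeneration}.
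}
\label{example}
\end{rem}

The conjecture of \cite{wan.mirror} is stated for arbitrary smooth mirror
pairs, and in that generality it remains open. Proposition
\ref{degeneration} does not require the ambient variety to be toric, so it may
apply to other constructions. We also make no claim about singular
Batyrev-Borisov pairs, for which one would first need a string-theoretic
version of the slope zeta function.

\end{document}
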